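\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\Esq}{E_{\rm sq}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

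\begin{document}

\title[Szeg\H o formulas for interacting systems]
{Szeg\H o formulas for interacting quantum spin systems at any positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement between a large region and its complement in thermal equilibrium states of quantum spin systems on $\Z^d$ with arbitrary finite-range interactions. For every translation-invariant equilibrium state, at every positive temperature, the squashed entanglement obeys a Szeg\H o formula: it is asymptotic to the integral over the boundary of a continuous function of the normal. No decay of correlations is assumed, so critical points and coexisting phases are included.

For the mutual information, whose asymptotics are known for free fermions, we find a necessary and sufficient condition for a formula of the same type.
\end{abstract}

\maketitle

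\section{Introduction}

Let $\om$ be a state of a quantum spin system on $\Z^d$, $d\ge2$. We write $S(X)$ for the von Neumann entropy of a finite subsystem $X$, denote unions by juxtaposition, and put
\begin{gather*}
S(X|Y)=S(XY)-S(Y),\qquad I(X:Y)=S(X)-S(X|Y),\\
I(X:Y|Z)=S(X|Z)-S(X|YZ).
\end{gather*}
If $Y$ is infinite, $S(X|Y)$ means the infimum over its finite subsets. The \emph{squashed entanglement} \cite{CW} of two disjoint finite sets is
\[
\Esq(X:Y)=\tfrac12\inf I(X:Y|F)_\rho ,
\]
where the infimum is taken over all finite-dimensional systems $F$ and all \emph{extensions} $\rho$, that is, states on $XYF$ which agree with $\om$ on $XY$. For a finite set $\Om\subset\Z^d$ we are interested in the quantities
\begin{equation}\label{EH:eq}
\sE(\Om)=\sup_{Y\subset\Om^c\ \text{finite}}\Esq(\Om:Y),\qquad \sH(\Om)=I(\Om:\Om^c),
\end{equation}
when $\om$ is a thermal equilibrium state and $\Om$ fills a dilated region $\alpha\Lambda\subset\R^d$, $\alpha\to\infty$.

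For a pure state of a finite system, both $\sE$ and $\sH/2$ equal the entanglement entropy. At positive temperature they differ. The mutual information $\sH$ also counts classical correlations. The quantity $\Esq$ measures entanglement only: it lies between the distillable entanglement and the entanglement cost \cite{CW}, and it vanishes exactly on separable states \cite{BCY}. It is also additive on tensor products, as it must be if different parts of a boundary are to contribute additively.

For the free Fermi gas, the analogue of $\sH$ is expressed through traces of a non-smooth function of truncated Wiener--Hopf operators. Extending the Szeg\H o formulas of H.~Widom \cite{Widom}, A.~V.~Sobolev \cite{Sobolev} proved that at every positive temperature it behaves as
\begin{equation}\label{szego:eq}
\alpha^{d-1}\int_{\p\Lambda}\CA(\bn_x)\,dS_x+o(\alpha^{d-1}),\qquad\alpha\to\infty,
\end{equation}
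with an explicit function $\CA$ of the unit normal; see also \cite{LSS}. In the presence of an interaction there is no one-particle operator to analyse. What is known in general is the upper bound $2\sE\le\sH\le C\alpha^{d-1}$, the thermal area law of \cite{WVHC}.

Our aim is to replace this bound by the asymptotics \eqref{szego:eq}. We prove that

-- $\sE$ satisfies \eqref{szego:eq} for every finite-range interaction, every positive temperature and every translation-invariant equilibrium state (Theorem \ref{main:thm});

-- $\sH$ satisfies \eqref{szego:eq} if and only if the mutual information across a gap of macroscopic width is of smaller order than the surface area (Theorem \ref{mi:thm}).

Some comments are in order.
\begin{enumerate}
\item The first result comes from a uniform estimate, Theorem \ref{loc:thm}. It says that for \emph{any} finite $\Om$, the entanglement visible in windows of size $R$ accounts for all of $\sE(\Om)$, up to $O(R^{-1/2+\e})$ per boundary site. The correlation length, which may be infinite, does not enter. Locality of this kind at thermal critical points was predicted in \cite{LG} from calculations of the negativity in particular models.
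\item The decay of entanglement between \emph{distant} sets at all temperatures was studied in \cite{KS}, \cite{Kuwahara}; see \cite[Sect.~1.3]{Memory} for recent progress. Here the two sets touch. The main obstacle is that the infimum defining $\Esq$ is global. An optimal extension for one piece of the boundary may involve the whole lattice, and the loss of a single spin can change $\Esq$ by an arbitrarily large amount \cite{CW2}.
\item We use the approximate Markov property of Gibbs states. After partial results in \cite{Kuwahara}, \cite{CR}, \cite{Yang}, it was recently established at all temperatures, with exponential decay, by Kim and by Nishikawa and Kuwahara; see \cite{Global} and the account in \cite[Sect.~1.3]{Memory}. We claim no priority for this property. Since we need it for arbitrary infinite-volume equilibrium states, we give a self-contained variational proof, with a weaker rate which suffices for our purposes.
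\item The coefficient $\CA$ is obtained as a limit with a known rate, not in closed form. We treat lattice spins and the von Neumann entropy only, so the continuum and R\'enyi results of \cite{Sobolev} are not special cases of ours.
\end{enumerate}

The results are stated in Sect.~2. Sect.~3 collects the entropy inequalities we need, including a second-order bound for recovery channels. From this bound we derive the Markov estimate in Sect.~4. The central step is in Sect.~5. There we show that an extension of a piece of the state can be reproduced by a local operation which almost preserves the whole state, so that optimal extensions of different pieces can be combined. The asymptotic formulas are proved in Sects.~6 and~7.

We write $f\lesssim g$ if $f\le Cg$. Unless stated otherwise, constants depend only on the parameters $d,q,r_0,\beta,\gamma$ of Sect.~2. Lattice distances are measured in the maximum norm, and $N_r(X)=\{y\in\Z^d:\dist(y,X)\le r\}$. For $X\subset\Z^d$, the boundary $\p X$ consists of both endpoints of all nearest-neighbour edges joining $X$ to $X^c$. A cube of side $R$ is a translate of $Q_R=\{1,\dots,R\}^d$.

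\section{Main results}

\subsection{The states}
Each site carries the space $\mathbb C^q$. The interaction is given by self-adjoint operators $h_x$, $x\in\Z^d$, with $\|h_x\|\le1$, acting on the cubes $Z_x=N_{r_0}(\{x\})$, $r_0\in\mathbb N$. An \emph{equilibrium state} is a KMS state for the Hamiltonian $\sum_xh_x$ at inverse temperature $\beta\in(0,\infty)$; see \cite[Sect.~6.2]{BR}. Every limit of finite-volume Gibbs states is of this kind.

We use only two properties of such a state $\om$. Its density matrices $\om_X$ on finite sets are strictly positive. Moreover, by the theorem of Araki and Sewell \cite{AS}, if a state $\varphi$ agrees with $\om$ outside a finite set $X$, then
\begin{equation}\label{lts:eq}
S(X|X^c)_\varphi-S(X|X^c)_\om\le\beta\sum_x\bigl(\varphi(h_x)-\om(h_x)\bigr).
\end{equation}
The choice $\varphi=\om_X\otimes\om_{X^c}$ gives, as in \cite{WVHC},
\begin{equation}\label{area:eq}
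2\sE(X)\le\sH(X)\lesssim|\p X|.
\end{equation}

\subsection{The regions}
Let $\Lambda\subset\R^d$ be a bounded set of finite perimeter $\Per\Lambda$, for instance a bounded Lipschitz region. We denote by $\p\Lambda$ its reduced boundary, by $\bn=\bn_x$ the exterior normal and by $dS$ the surface measure. Surface terms are sensitive to roughness on the scale of the lattice, which the next condition excludes.

\begin{cond}\label{reg:cond}
The sets $\Lambda_\alpha\subset\Z^d$ are such that $\alpha^{-1}\Lambda_\alpha$ are uniformly bounded, and, as $\alpha\to\infty$,
\begin{gather}
\alpha^{-d}\sum_{x\in\Lambda_\alpha}\phi(x/\alpha)\to\int_\Lambda\phi\,dx\quad\text{for all continuous }\phi,\label{weak:eq}\\
\limsup\alpha^{1-d}|\Lambda_\alpha\triangle(\Lambda_\alpha+v)|\le\int_{\p\Lambda}|v\cdot\bn|\,dS\quad\text{for all }v\in\Z^d.\label{strict:eq}
\end{gather}
\end{cond}

The sets $\Lambda_\alpha=\alpha\Lambda\cap\Z^d$ satisfy this condition if $\Lambda$ is a convex body or a bounded semi-algebraic (e.g.\ polyhedral) Lipschitz region. Indeed, \eqref{weak:eq} is clear. Each progression $x+\Z v$ contributes to \eqref{strict:eq} at most twice the number of components of $\alpha\Lambda\cap(x+\R v)$. For the regions in question this count is a bounded, Riemann integrable function of the line, and the resulting Riemann sums converge to the right-hand side of \eqref{strict:eq}.

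\subsection{The main result}
Fix $\gamma\in(0,1/2)$. For a unit vector $\bn$ define
\begin{equation}\label{AR:eq}
\CA_R(\bn)=\frac1{R^d}\int_\R\Esq\bigl(\{y\in Q_R:y\cdot\bn<t\}:\{y\in Q_R:y\cdot\bn\ge t\}\bigr)\,dt .
\end{equation}

\begin{thm}\label{main:thm}
Let $\om$ be a translation-invariant equilibrium state. Then $\CA=\lim_{R\to\infty}\CA_R$ exists, is continuous and even, and $0\le\CA-\CA_R\lesssim R^{-\gamma}$. If $\Lambda$ is a bounded set of finite perimeter and $\Lambda_\alpha$ satisfy Condition \ref{reg:cond}, then
\begin{equation}\label{main:eq}
\lim_{\alpha\to\infty}\alpha^{1-d}\,\sE(\Lambda_\alpha)=\int_{\p\Lambda}\CA(\bn_x)\,dS_x .
\end{equation}
For every such $\Lambda$, with no further condition, \eqref{main:eq} holds for $\Lambda_\alpha=(\alpha\Lambda+u)\cap\Z^d$ in the sense of $L^1$-convergence in $u\in[0,1]^d$.

Finally, $\CA(\bn)=0$ if and only if all the states $\om_X$, $X$ finite, are separable across all hyperplanes orthogonal to $\bn$.
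\end{thm}

\begin{rem}
Both alternatives in the last statement occur. At high temperature Gibbs states are separable \cite{BLMT}, and $\CA=0$. On the other hand, if two spins $x,y$ are entangled, then $\CA(\bn)>0$ whenever $(x-y)\cdot\bn\ne0$, so the limit \eqref{main:eq} is positive for every $\Lambda$ of positive volume. This is the case for the spin-$\frac12$ Heisenberg antiferromagnet at low temperature, whose energy per bond lies below the minimum over separable states.
\end{rem}

Theorem \ref{main:thm} is a consequence of the following estimate, which requires neither translation invariance nor regularity of the set. Put
\[
\sE_R(\Om)=\frac1{R^d}\sum_{Q}\Esq(Q\cap\Om:Q\setminus\Om),
\]
where the sum is taken over all cubes of side $R$.

\begin{thm}\label{loc:thm}
For every equilibrium state, every finite $\Om\subset\Z^d$ and every $R\ge2$,
\begin{equation}\label{loc:eq}
0\le\sE(\Om)-\sE_R(\Om)\lesssim R^{-\gamma}|\p\Om|.
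\end{equation}
\end{thm}

\subsection{Mutual information}
For a cube $Q$ of side $R$ let $Q^\e=\{x\in Q:\dist(x,Q^c)>\e R\}$.

\begin{thm}\label{mi:thm}
For a translation-invariant equilibrium state the following are equivalent.
\begin{enumerate}
\item[(a)] There is a continuous function $\CA_{\sH}$ such that, whenever $\Lambda$ and $\Lambda_\alpha$ satisfy Condition \ref{reg:cond},
\[
\lim_{\alpha\to\infty}\alpha^{1-d}\,\sH(\Lambda_\alpha)=\int_{\p\Lambda}\CA_{\sH}(\bn_x)\,dS_x .
\]
\item[(b)] For each $\e\in(0,1/2)$ we have $I(Q_R^\e:Q_R^c)=o(R^{d-1})$ as $R\to\infty$.
\end{enumerate}
\end{thm}

By \eqref{area:eq}, the quantity in (b) is always $O(R^{d-1})$, so only an arbitrarily small improvement is required. We do not prove that (b) always holds, but it is compatible with criticality.

For example, let $\om$ be a classical Gibbs measure which is a factor of an i.i.d.\ field, as the plus state of the Ising ferromagnet is at every temperature (see \cite{HJL}). By the classical Markov property, $I(Q_R^\e:Q_R^c)=I(X:Y)$ for two layers $X,Y$ of $O(R^{d-1})$ sites at distance at least $\e R$. Replace the factor map by one of finite range which gives a wrong spin with probability at most $\eta$. For large $R$ this makes $I(X:Y)$ zero, and by Fano's inequality it changes $I(X:Y)$ by $O(\eta^{1/2}R^{d-1})$. Thus (b) holds. For related results on the surface entropy of classical Markov fields see \cite{FO}.

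\section{Entropy inequalities}

In this section all spaces are finite-dimensional. A channel is a completely positive trace-preserving map.

\subsection{Known facts}
Besides the chain rule, we use the following.

\begin{enumerate}
\item[(E1)] $I(X:Y|Z)\ge0$ and $|S(X|Y)|\le\log\dim X$. A channel applied to $Y$ does not decrease $S(X|Y)$. Channels do not increase the relative entropy $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$.
\item[(E2)] \cite{FR} For every state $\rho$ on $XYZ$ there is a channel $\CR:Z\to YZ$ such that $\|\CR\rho_{XZ}-\rho\|_1\le2I(X:Y|Z)^{1/2}$.
\item[(E3)] \cite{AF}, \cite{CW} If a state is changed by $\e$ in the trace norm, then $S(X|Y)$ changes by at most $C\e^{1/2}(1+\log\dim X)$, and $\Esq(X:Y)$ by at most $C\e^{1/4}(1+\log\dim XY)$, with an absolute constant $C$.
\item[(E4)] \cite{CW} Channels applied to $X$ or to $Y$ do not increase $\Esq(X:Y)$, and
$\Esq(XX':YY')\ge\Esq(X:Y)+\Esq(X':Y')$.
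\end{enumerate}

\subsection{Functions of truncated operators}
Let $V:\mathfrak h_0\to\mathfrak h$ be an isometry, let $\Delta>0$ be an operator on $\mathfrak h$, and let $\Delta_0=V^*\Delta V$ be its truncation. We consider the quadratic form
\[
\mathfrak d[\xi]=\bigl\langle\xi,\bigl(\log\Delta_0-V^*(\log\Delta)V\bigr)\xi\bigr\rangle ,
\]
an abstract version of the operator difference studied in \cite{Sobolev}. Put
\[
z=\tfrac12+it,\qquad U_t=\Delta^zV\Delta_0^{-z},\qquad \nu(dt)=c_0\frac{e^{-t^2}}{\cosh^2\pi t}\,dt,
\]
where $c_0$ makes $\nu$ a probability measure on $\R$. The comparison of resolvents used below goes back to \cite{Petz}; see also \cite{CV}. The bound that matters for us is \eqref{second:eq}, in which \emph{both} vectors enter through the form $\mathfrak d$.

\begin{lem}\label{abs:lem}
For all $\xi,\eta\in\mathfrak h_0$, with absolute constants,
\begin{gather}
\int\|(V-U_t)\xi\|^2\,\nu(dt)\lesssim\mathfrak d[\xi],\label{first:eq}\\
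\Bigl|\int\langle V\eta,(V-U_t)\xi\rangle\,\nu(dt)\Bigr|\lesssim\mathfrak d[\xi]^{1/2}\,\mathfrak d[\eta]^{1/2}.\label{second:eq}
\end{gather}
\end{lem}

\begin{proof}
For $s,u>0$ let
\[
e_s=(\Delta+s)^{-1}V-V(\Delta_0+s)^{-1},\qquad g(u,s)=e_u^*(\Delta+u)e_s.
\]
Then $e_s=O((1+s)^{-2})$ and $V^*(\Delta+s)e_s=0$. Since $e_u^*(\Delta+u)=V^*-(\Delta_0+u)^{-1}V^*(\Delta+u)$, we get $g(u,s)=V^*e_s-(u-s)(\Delta_0+u)^{-1}V^*e_s$. Hence
\begin{equation}\label{g:eq}
g(s,s)=V^*e_s,\qquad (\Delta_0+u)^{-1}V^*\Delta e_s=s\,\frac{g(u,s)-g(s,s)}{u-s}.
\end{equation}
Set $s=e^x$, $F_\xi(x)=s^{1/2}\Delta^{1/2}e_s\xi$ and $G_\xi(x)=se_s\xi$. The integral representation of the logarithm and the first identity in \eqref{g:eq} give
\[
\mathfrak d[\xi]=\int_0^\infty\langle\xi,V^*e_s\xi\rangle\,ds=\|F_\xi\|_{L^2(\R)}^2+\|G_\xi\|_{L^2(\R)}^2 .
\]
The formula $\lambda^{-z}=\pi^{-1}\cosh(\pi t)\int_0^\infty s^{-z}(\lambda+s)^{-1}ds$ implies that
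\[
V-U_t=\frac{\cosh\pi t}{\pi}\,\Delta^z\int_0^\infty s^{-z}e_s\,ds .
\]
Thus $\|(V-U_t)\xi\|=\pi^{-1}\cosh(\pi t)\,\|\int e^{-itx}F_\xi(x)dx\|$, and \eqref{first:eq} follows from Plancherel's theorem.

Applying the same formula to $\Delta_0^{-\bar z}$, and using $z+\bar z=1$, we find
\[
U_t^*(V-U_t)=\frac{\cosh^2\pi t}{\pi^2}\iint\frac{(u/s)^{it}}{\sqrt{us}}\,(\Delta_0+u)^{-1}V^*\Delta e_s\,du\,ds .
\]
Integrate in $t$, use \eqref{g:eq} and substitute $u=se^a$. With $\kappa(a)=e^{-a^2/4}/(2\sinh(a/2))$ this gives the absolutely convergent representation
\[
\int U_t^*(V-U_t)\,\nu(dt)=c\int_0^\infty\!\!\int_\R\kappa(a)\bigl(g(se^a,s)-g(s,s)\bigr)\,da\,ds .
\]
Restrict the integration to $|a|>\e$. The term $g(s,s)$ then drops out, since $\kappa$ is odd, and the matrix element of what remains between $\eta$ and $\xi$ is
\[
c\iint_{|a|>\e}\kappa(a)\Bigl(e^{-a/2}\langle F_\eta(x+a),F_\xi(x)\rangle+\langle G_\eta(x+a),G_\xi(x)\rangle\Bigr)\,da\,dx .
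\]
Both $\kappa(a)$ and $e^{-a/2}\kappa(a)$ differ from $a^{-1}\mathbf 1_{|a|<1}$ by integrable functions. Therefore the Fourier transforms of their truncations to $|a|>\e$ are bounded uniformly in $\e$, and the last expression is $O(\mathfrak d[\xi]^{1/2}\mathfrak d[\eta]^{1/2})$. Let $\e\to0$. It remains to write
$V^*(V-U_t)=U_t^*(V-U_t)+(V-U_t)^*(V-U_t)$ and use \eqref{first:eq}.
\end{proof}

\subsection{A second-order bound for recovery channels}\label{rec:subsect}
Let $\sigma>0$ be a state on a bipartite system $AB$. For states $\rho$ on $AB$ put
\[
f(\rho)=S(A|B)_\rho,\qquad K=\log\sigma_B-\log\sigma,
\]
\[
\mathcal L(\rho)=D(\rho\|\sigma)-D(\rho_B\|\sigma_B)=\tr(\rho K)-f(\rho)\ge0 .
\]
We use the following average of the rotated Petz maps (cf.\ \cite{JRSWW}):
\begin{equation}\label{T:eq}
\CT\rho=\int\sigma^z\sigma_B^{-z}\,\rho_B\,\sigma_B^{-\bar z}\sigma^{\bar z}\,\nu(dt).
\end{equation}
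This channel first discards $A$ and then rebuilds it, and $\CT\sigma=\sigma$. By (E1),
\begin{equation}\label{dpi:eq}
D(\rho\|\sigma)-D(\CT\rho\|\sigma)\ge\mathcal L(\rho).
\end{equation}

\begin{lem}\label{rec:lem}
For every state $\rho>0$ and every unitary $v$ acting on $B$,
\[
|\tr v(\CT\rho-\rho)|\lesssim\mathcal L(\rho)+\mathcal L(v\rho v^*)+\mathcal L(v^*\rho v).
\]
\end{lem}

\begin{proof}
Let $\mathfrak h$ and $\mathfrak h_0$ be the spaces of operators on $AB$ and on $B$, with the Hilbert--Schmidt product. Define $V(y\rho_B^{1/2})=y\rho^{1/2}$ and $\Delta y=\sigma y\rho^{-1}$. Then $V$ is an isometry commuting with left multiplication by $v$ and $v^*$, and $\Delta_0y=\sigma_By\rho_B^{-1}$. For $\xi=\rho_B^{1/2}$ we have
\[
U_t\xi=\sigma^z\sigma_B^{-z}\rho_B^z\rho^{-it},\qquad\mathfrak d[v\xi]=\mathcal L(v\rho v^*).
\]
Consequently $\tr(v\CT\rho)=\int\langle U_t\xi,vU_t\xi\rangle\nu(dt)$. With $\zeta_t=(U_t-V)\xi$ this becomes
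\[
\tr v(\CT\rho-\rho)=\int\bigl(\langle Vv^*\xi,\zeta_t\rangle+\langle\zeta_t,Vv\xi\rangle+\langle\zeta_t,v\zeta_t\rangle\bigr)\,\nu(dt),
\]
and Lemma \ref{abs:lem} applies to each term.
\end{proof}

\section{The Markov estimate in infinite volume}

\begin{prop}\label{markov:prop}
For every equilibrium state, every finite $A\subset\Z^d$ and every integer $r\ge0$,
\[
J_r(A):=S(A|N_r(A)\setminus A)-S(A|A^c)\lesssim|\p A|\,e^{-c\sqrt r},\qquad c>0 .
\]
\end{prop}

By (E1), $I(A:C|B)\le J_r(A)$ whenever $A,B,C$ are disjoint and $B\supset N_r(A)\setminus A$. The proposition will often be used in this form.

\begin{proof}
The plan is to add noise in a shell around $A$, and to show that the information about $A$ lost in this way grows at a rate proportional to itself. Fix integers $s\ge n>2r_0$ and put
\[
\tau(y)=\dist(y,A)-s,\qquad\Sigma=\{y:-n<\tau(y)\le n\},\qquad Y_0=\{y:\tau(y)>0\}.
\]
We shall prove that
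\begin{equation}\label{step:eq}
J_{s+n}(A)\le\theta J_{s-n}(A)+C|\Sigma|e^{-n}
\end{equation}
with a constant $\theta<1$. Take $n=\lfloor\sqrt r\rfloor$ and $s=n,3n,\dots$. Since $J_0(A)\lesssim|\p A|$ by \eqref{area:eq}, and $|N_r(A)\setminus A|\lesssim r^d|\p A|$, iteration of \eqref{step:eq} gives the proposition.

\underline{Step 1. The noise.}
For a finite set $U$ let $G_U=(\Z_q\times\Z_q)^U$, and let $w_a$, $a\in G_U$, be the tensor products of clock and shift matrices. They form an orthogonal basis of unitaries, and $w_aw_b$ equals $w_{a+b}$ up to a phase. Moreover, $w_aw_bw_a^*=\chi_b(a)w_b$, where $\chi_b$ is a character, and $\chi_b(a)=1$ if $a,b$ have disjoint supports.

For a complex measure $\mu$ write $\mu*\rho=\sum_a\mu(a)w_a\rho w_a^*$, and let $\exp_*$ be the convolution exponential. Let $u_U$ be the uniform distribution on $G_U$. The map $\rho\mapsto u_U*\rho$ replaces the spins in $U$ by maximally mixed ones.

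Given a measure $\lambda\ge0$ on $G_\Sigma$, denote by $\lambda^x$ its restriction to those $a$ whose support meets $Z_x$, and put
\[
m_x=u_{Z_x}*\bigl(\exp_*(2\lambda^x)-\mathbf 1_{\{Z_x\cap Y_0=\varnothing\}}\,\delta_0\bigr)\ge0 .
\]
Define $\lambda=\lambda_t$ by the finite system of equations
\begin{equation}\label{ode:eq}
\dot\lambda=\sum_{x:\,Z_x\subset\Sigma}m_x,\qquad\lambda_0=0 .
\end{equation}
The right-hand side is a power series with non-negative coefficients, so $\lambda_t\ge0$. We claim that the solution exists on $[0,t_0]$, with a constant $t_0\in(0,1]$, and that there
\begin{equation}\label{lambda:eq}
\lambda_t\{a:y\in\supp a\}\le\min\{1,e^{\tau(y)}\}.
\end{equation}
To see this, let $|a|=|\supp a|$, and for $t\le t_0$ introduce the weight
\[
W(a)=\exp\Bigl((1-t/t_0)|a|+\max\bigl\{0,\max_{y\in\supp a}(-\tau(y))\bigr\}\Bigr).
\]
Let $M_y$ and $M_y'$ be the sums of $\lambda(a)W(a)$ and of $|a|\lambda(a)W(a)$ over all $a$ with $y\in\supp a$. Suppose that $M_y\le1$ for all $y$.

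The measure $m_x$ is carried by sums $b+a_1+\dots+a_j$, where $b\in G_{Z_x}$ and each $\supp a_i$ meets $Z_x$; the case $j=0$ occurs only if $Z_x$ meets $Y_0$. In all cases $W(b+\sum a_i)\le C\prod W(a_i)$. If $y$ belongs to the support of the sum, then either $y\in Z_x$, which happens for boundedly many $x$, or $y\in\supp a_i$ for some $i$, and for a given $a_i$ there are at most $C|a_i|$ possible $x$. Summing the exponential series, we get
\[
\dot M_y\le C_1(1+M_y')-t_0^{-1}M_y',
\]
with $C_1\ge1$ independent of $t_0$. For $t_0=(2C_1)^{-1}$ it follows that $M_y\le1/2$. By continuity this bound persists up to $t_0$, which proves the claim.

\underline{Step 2. The variational inequality.}
Call a set $Y$ admissible if $Y_0\setminus\Sigma\subset Y\subset Y_0$. There are finitely many such sets, and $X=Y^c$ is finite. Let $\Pi$ be a large cube, and define
\[
\pi=e^{-\lambda(G_\Sigma)}\exp_*\lambda,\qquad\sigma=\sigma(Y,t)=u_{Y\cap\Pi}*\pi*\om_\Pi .
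\]
We use the notation of Subsect.~\ref{rec:subsect} with $B=\Pi\setminus A$. Since $\sigma$ is the product of $\sigma_X$ and a maximally mixed state, $K$ and $\CT$ act on $X$ only. They do not depend on $\Pi$, and neither does
\[
J(Y,t)=f(\sigma)-S(A|A^c)_\om .
\]
The noise does not act on $A$, so conjugation by the $w_a$ involved preserves $f$. Put
\[
\mathfrak l(a)=\mathcal L(w_a\sigma w_a^*)=\tr\bigl((w_a\sigma w_a^*-\sigma)K\bigr)\ge0 .
\]
Differentiating, we obtain
\begin{equation}\label{dJ:eq}
\p_tJ(Y,t)=\tr(\dot\sigma K)=\sum_{x:\,Z_x\subset\Sigma}\ \sum_am_x(a)\,\mathfrak l(a).
\end{equation}

Let $a$ be random with law $u_{Y\cap\Pi}*\pi$, and let $\om^a=w_a\om_\Pi w_a^*$. Both $\om^a$ and $\CT\om^a$ have mean $\sigma$. Averaging \eqref{dpi:eq} therefore gives
\[
\mathbb E\,S(\CT\om^a)-S(\om_\Pi)\ge f(\sigma)-f(\om_\Pi).
\]
The state $w_a^*(\CT\om^a)w_a$ is the restriction to $\Pi$ of a state $\varphi_a$, which is obtained from $\om$ by a channel on $X$ and depends only on $a|_X$. Since $\varphi_a=\om$ outside $X$, the left-hand side tends to $\mathbb E\,S(X|X^c)_{\varphi_a}-S(X|X^c)_\om$ as $\Pi\uparrow\Z^d$. Thus, by \eqref{lts:eq},
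\begin{equation}\label{var:eq}
J(Y,t)\le\beta\sum_x\CE_x,\qquad\CE_x=\mathbb E\bigl(\varphi_a(h_x)-\om(h_x)\bigr).
\end{equation}
If $Z_x\subset Y$, then $\CE_x=0$. From now on $\Pi$ is fixed and contains all the other cubes $Z_x$.

\underline{Step 3. The energy terms.}
Put
\[
p(Y)=\sum_{y\in Y_0\setminus Y}e^{\tau(y)-n},\qquad\Phi(t)=\min_{Y\text{ admissible}}\bigl(J(Y,t)+e^tp(Y)\bigr),
\]
and let $Y$ be a minimizer. Fix $x$ with $Z=Z_x\not\subset Y$, and let $\sigma'=\sigma(Y\setminus Z,t)$. Expand $h_x$ in the basis $w_b$, $b\in G_Z$; the coefficients are bounded by $1$. Multiplication by a character respects convolutions, so $\mathbb E\,\chi_b(a)\om^a=\mu_b*\sigma'$, where
\[
\mu_b=(\chi_bu_{Y\cap Z})*\exp_*\bigl((\chi_b-1)\lambda\bigr),\qquad|(\chi_b-1)\lambda|\le2\lambda^x .
\]
Consequently
\begin{equation}\label{Ex:eq}
|\CE_x|\le\sum_{b\in G_Z}\bigl|\tr w_b(\CT-1)(\mu_b*\sigma')\bigr|.
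\end{equation}
If $Z\cap Y_0=\varnothing$, then $\sigma'=\sigma=\CT\sigma$, so here we may replace $\mu_b$ by $\mu_b-\delta_0$. There are three cases.

\emph{(i) $Z$ meets $\{\tau\le-n\}$.} Then $Z\cap Y_0=\varnothing$. By \eqref{lambda:eq} the measure $\mu_b-\delta_0$ has total variation $O(e^{-n})$, and it vanishes unless $Z$ meets $\Sigma$. These terms contribute $O(|\Sigma|e^{-n})$ to \eqref{var:eq}.

\emph{(ii) $Z$ meets $\{\tau>n\}$.} Then $Z$ contains a site $y\in Y_0\setminus Y$ with $\tau(y)>n-2r_0$, and $|\CE_x|\le2\lesssim e^{\tau(y)-n}$. These terms contribute $O(p(Y))$.

\emph{(iii) $Z\subset\Sigma$.} The states $\sigma$ and $\sigma'$ agree on $X$, and $K$ acts on $X$. Hence
\[
\mathcal L(w_a\sigma'w_a^*)=\mathfrak l(a)+j_x,\qquad j_x=J(Y,t)-J(Y\setminus Z,t)\ge0 .
\]
Apply Lemma \ref{rec:lem} to each state $w_a\sigma'w_a^*$ in \eqref{Ex:eq}, with $v=w_b$. The measure $u_{Y\cap Z}$ and its translates by $\pm b$ are bounded by $q^{2|Z|}u_Z$, and the total variation of $\mu_b$ is bounded, by \eqref{lambda:eq}. Therefore
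\[
|\CE_x|\lesssim\sum_am_x(a)\,\mathfrak l(a)+j_x .
\]
Since $Y\setminus Z$ is admissible and $Y$ is a minimizer,
$j_x\le e^t\sum_{y\in Z\cap Y}e^{\tau(y)-n}\lesssim e^{\tau(y')-n}$ for any $y'\in Z\setminus Y$. Such a site $y'$ lies either in $Y_0\setminus Y$ or in $\Sigma\setminus Y_0$. So the sum of these $j_x$ is $O(p(Y)+|\Sigma|e^{-n})$.

\underline{Step 4. Proof of \eqref{step:eq}.}
Together with \eqref{dJ:eq} and \eqref{var:eq}, Step 3 shows that for a minimizer $Y$,
\[
J(Y,t)\lesssim\p_tJ(Y,t)+p(Y)+|\Sigma|e^{-n}.
\]
The function $\Phi$ is a minimum of finitely many smooth functions, and $\Phi'=\p_tJ(Y,t)+e^tp(Y)$ wherever it is differentiable. Thus $\Phi\le C_2(\Phi'+|\Sigma|e^{-n})$ almost everywhere, whence
\[
\Phi(0)\le e^{-t_0/C_2}\,\Phi(t_0)+C_2|\Sigma|e^{-n}.
\]
For admissible $Y$ we have $Y^c\subset N_{s+n}(A)$, so $\Phi(0)\ge J_{s+n}(A)$. The state $\sigma(Y_0,t_0)$ agrees with $\om$ on $N_{s-n}(A)$, so $\Phi(t_0)\le J(Y_0,t_0)\le J_{s-n}(A)$. This proves \eqref{step:eq}.
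\end{proof}

\section{Localization of extensions. Proof of Theorem \ref{loc:thm}}

\subsection{Localization of extensions}
In the next lemma $P$ is a piece of the system, $L$ is a layer around it and $C$ is the exterior. We are given an arbitrary extension $\rho$ of the state on $PL$. The lemma produces a channel $\CN$, acting on $PL$ alone, which almost preserves the whole state and correlates a new system $F$ with $P$ almost as $\rho$ does. The repeated application of a recovery channel was used in \cite{LW} for a different purpose.

\begin{lem}\label{ext:lem}
Let $\om$ be a state on a finite-dimensional system $PLC$ with $I(P:C|L)\le\delta^2$, and let $\rho$ be a state on $PLF$ with $\rho_{PL}=\om_{PL}$. Then for every $m\in\mathbb N$ there are channels $\CN:PL\to PLF$ and $\CS:L\to LC$ such that
\[
\|\tr_F\CN\om-\om\|_1+\|\CN\om-\CS\rho\|_1\lesssim m\delta+\Bigl(\frac{\log\dim PL}{m}\Bigr)^{1/2},
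\]
with an absolute constant.
\end{lem}

\begin{proof}
By (E2) there is a channel $\CR:L\to LC$ with $\|\CR\om_{PL}-\om\|_1\le2\delta$. Define states on $PLCF$ by
\[
\rho^1=\CR\rho,\qquad\rho^{j+1}=\CR\tr_C\rho^j .
\]
Each $\rho^j$ is obtained from $\rho$ by a channel $L\to LC$. By induction, $\|\tr_F\rho^j-\om\|_1\le2j\delta$.

By (E1), $I(F:PLC)_{\rho^{j+1}}\le I(F:PL)_{\rho^j}$. Therefore
\begin{align*}
\sum_{j=1}^mI(F:C|PL)_{\rho^j}&\le\sum_{j=1}^m\bigl(I(F:PLC)_{\rho^j}-I(F:PLC)_{\rho^{j+1}}\bigr)\\
&\le I(F:PL)_\rho\le2\log\dim PL .
\end{align*}
Choose $j\le m$ for which the summand on the left is smallest, and write $\rho^j=\CS\rho$. Applying (E2) to this state, we obtain a channel $\CN:PL\to PLF$ with
\[
\|\CN\tr_F\rho^j-\rho^j\|_1\le2(2m^{-1}\log\dim PL)^{1/2}.
\]
Both bounds now follow from the triangle inequality.
\end{proof}

\subsection{Subdivision of a cube}
Fix a finite set $\Om$. For finite $U\subset\Z^d$ write
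\[
U^+=U\cap\Om,\qquad U^-=U\setminus\Om,\qquad E[U]=\Esq(U^+:U^-).
\]
For $R\ge2$ put
\[
\ell=\lceil(\log R)^3\rceil,\qquad k=\lfloor\sqrt R\rfloor,\qquad b=(k+1)\ell .
\]
Let $Q$ be a cube of side $2R$, divided into cubes $Q^{(i)}$, $1\le i\le2^d$, of side $R$. Let $\Gamma_i$ be the set of sites of $\p\Om\cap Q^{(i)}$ at distance more than $2b$ from the complement of $Q^{(i)}$, and let $\Gamma_0$ be the rest of $\p\Om\cap Q$.

\begin{lem}\label{cube:lem}
With the above notation,
\[
0\le E[Q]-\sum_{i=1}^{2^d}E[Q^{(i)}]\lesssim\ell^d\bigl(|\Gamma_0|+k^{-1}|\p\Om\cap Q|\bigr).
\]
\end{lem}

\begin{proof}
The lower bound is (E4). A rectangular box meeting both $\Om$ and $\Om^c$ contains a site of $\p\Om$. So we may assume that $\p\Om\cap Q\ne\varnothing$, and then errors $O(R^{-1})$ are admissible. By Proposition \ref{markov:prop},
\begin{equation}\label{tiny:eq}
J_\ell(A)=O(R^{-\infty})\quad\text{uniformly in }A\subset Q .
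\end{equation}

\underline{Step 1. Removing the bulk.}
Let
\[
K_0=\{x\in Q:\dist(x,Q^c)\le\ell\},\qquad U=K_0\cup\bigl(Q\cap N_\ell(\p\Om)\bigr),\qquad A=Q\setminus U .
\]
Then $N_\ell(A^\pm)\subset Q^\pm$. By \eqref{tiny:eq} and (E2), the set $A^\pm$ can be rebuilt by a channel acting on $N_\ell(A^\pm)\setminus A^\pm\subset U^\pm$. Together these two channels map $\om_U$ to a state within $O(R^{-\infty})$ of $\om_Q$. By (E3) and (E4),
\begin{equation}\label{fill:eq}
E[Q]\le E[U]+O(R^{-1}).
\end{equation}
Put $K_i=N_\ell(\Gamma_i)$ for $i\ge1$, and $K=\bigcup_{i\ge0}K_i$. Then $K\subset U$ and $U\setminus K\subset N_\ell(\Gamma_0)$.

\underline{Step 2. Construction of an extension.}
For each $i\ge1$ choose an extension $\rho_i$ of $\om_{Q^{(i)}}$ by a system $F_i$, such that
\[
I(Q^{(i)+}:Q^{(i)-}|F_i)_{\rho_i}\le2E[Q^{(i)}]+R^{-1}.
\]
For $1\le j\le k$ consider the sets
\[
P_i=N_{j\ell}(\Gamma_i),\qquad L_i=N_\ell(P_i)\setminus P_i,\qquad B_i=P_i\setminus K_i .
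\]
By the chain rule, the numbers $I(K_i:L_i|B_iF_i)_{\rho_i}$, $j=1,\dots,k$, add up to at most $2|K_i|\log q$. Fix $j=j(i)$ so that
\begin{equation}\label{pigeon:eq}
I(K_i:L_i|B_iF_i)_{\rho_i}\lesssim k^{-1}\ell^d|\Gamma_i| .
\end{equation}
(This use of the chain rule is familiar from de Finetti theorems \cite{BH}.) The chain rule and (E1) also give
\begin{equation}\label{opt:eq}
I(K_i^+:K_i^-|B_iF_i)_{\rho_i}\le I(P_i^+:P_i^-|F_i)_{\rho_i}\le2E[Q^{(i)}]+R^{-1}.
\end{equation}
Finally, put $P_0=N_\ell(K_0)$ and $B_0=P_0\setminus K_0$, and let $F_0$ be the trivial system. The sets $P_0$ and $P_iL_i$, $i\ge1$, are pairwise disjoint subsets of $\Pi=N_\ell(Q)$.

Apply Lemma \ref{ext:lem} to $\om_\Pi$ and the restriction of $\rho_i$ to $P_iL_iF_i$, with $m=R^{9d+8}$. By \eqref{tiny:eq} we obtain channels $\CN_i$, $\CS_i$ with
\begin{equation}\label{Ni:eq}
\|\tr_{F_i}\CN_i\om_\Pi-\om_\Pi\|_1+\|\CN_i\om_\Pi-\CS_i\rho_i\|_1\lesssim R^{-4d-4}.
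\end{equation}
The channels $\CN_i$ act on disjoint sets. Let $\varphi$ be the result of applying all of them to $\om_\Pi$. By \eqref{Ni:eq} and the triangle inequality, $\|\varphi_\Pi-\om_\Pi\|_1\lesssim R^{-4d-4}$.

Let $Z$ be the union of all $B_iF_i$, $i\ge0$. The restriction of $\varphi$ to $U\cup Z$ is an extension of $\varphi_U$, so by (E3),
\begin{align}
2E[U]&\le I(U^+:U^-|Z\setminus U)_\varphi+O(R^{-1})\notag\\
&\le I(K^+:K^-|Z)_\varphi+O(\ell^d|\Gamma_0|+R^{-1}).\label{UK:eq}
\end{align}
In the second line we used that each of the four entropies involved changes by at most $|U\setminus K|\log q$.

\underline{Step 3. Decoupling.}
Let $K_i'$ denote all the systems other than $K_i$ on which the state under consideration is defined. By the chain rule and (E1),
\[
S(K^\pm|Z)\le\sum_iS(K_i^\pm|B_iF_i),\qquad S(K|Z)\ge\sum_iS(K_i|K_i').
\]
Hence $I(K^+:K^-|Z)_\varphi\le\sum_{i\ge0}\Theta_i(\varphi)$, where
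\[
\Theta_i=S(K_i^+|B_iF_i)+S(K_i^-|B_iF_i)-S(K_i|K_i').
\]

Let $i\ge1$. The channels $\CN_{i'}$, $i'\ne i$, do not change the first two terms of $\Theta_i$, and they can only increase $S(K_i|K_i')$. Thus, by \eqref{Ni:eq} and (E3),
\[
\Theta_i(\varphi)\le\Theta_i(\CN_i\om_\Pi)\le\Theta_i(\CS_i\rho_i)+O(R^{-1}).
\]
The channel $\CS_i$ acts on $L_i$ only, so for the same reason
\[
\Theta_i(\CS_i\rho_i)\le I(K_i^+:K_i^-|B_iF_i)_{\rho_i}+I(K_i:L_i|B_iF_i)_{\rho_i}.
\]
By \eqref{pigeon:eq} and \eqref{opt:eq},
\begin{equation}\label{thetai:eq}
\Theta_i(\varphi)\le2E[Q^{(i)}]+O(k^{-1}\ell^d|\Gamma_i|+R^{-1}).
\end{equation}

For $i=0$ we have similarly
\[
\Theta_0(\varphi)\le\Theta_0(\om_\Pi)\le I(K_0^+:K_0^-|B_0)_\om+J_\ell(K_0).
\]
Split $K_0^+$ into $A_1=K_0^+\cap N_\ell(K_0^-)$ and $A_2=K_0^+\setminus A_1$. If $x\in A_1$, then the box $Q\cap N_\ell(\{x\})$ contains a site of $\p\Om$. This site is within $2\ell$ of $Q^c$, so $A_1\subset N_\ell(\Gamma_0)$. Moreover, $N_\ell(A_2)\setminus A_2\subset B_0A_1$. Therefore
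\[
I(K_0^+:K_0^-|B_0)=I(A_1:K_0^-|B_0)+I(A_2:K_0^-|B_0A_1)\le2|A_1|\log q+J_\ell(A_2),
\]
and $\Theta_0(\varphi)\le O(\ell^d|\Gamma_0|+R^{-1})$. Together with \eqref{fill:eq}, \eqref{UK:eq} and \eqref{thetai:eq}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{loc:thm}}
Sum the inequalities of Lemma \ref{cube:lem} over all cubes $Q$ of side $2R$, and divide by $(2R)^d$. A given site of $\p\Om$ lies in $(2R)^d$ of these cubes, and it belongs to $\Gamma_0$ for $O(bR^{d-1})$ of them. Each cube of side $R$ occurs $2^d$ times. Thus
\begin{equation}\label{double:eq}
0\le\sE_{2R}(\Om)-\sE_R(\Om)\lesssim\ell^{d+1}R^{-1/2}|\p\Om|\lesssim R^{-\gamma}|\p\Om| .
\end{equation}
As $R\to\infty$ with $\Om$ fixed, there are $R^d+O(R^{d-1})$ cubes of side $R$ meeting $\Om$, and all but $O(R^{d-1})$ of them contain any prescribed finite neighbourhood of $\Om$. Since $E[U]$ increases with $U$, it follows that $\sE_R(\Om)\to\sE(\Om)$. Summing \eqref{double:eq} over $R,2R,4R,\dots$, we obtain \eqref{loc:eq}.\qed

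\section{Proof of Theorem \ref{main:thm}}

\subsection{Asymptotics of local functionals}
The next lemma is of a type known in stochastic geometry; cf.\ \cite{KR}.

\begin{lem}\label{geom:lem}
Let $Q\subset\Z^d$ be finite, and let $g$ be a real function on the subsets of $Q$ with $g(\varnothing)=g(Q)=0$. Then
\[
\hat g(\bn)=\int_\R g(\{y\in Q:y\cdot\bn<t\})\,dt
\]
is continuous, and under Condition \ref{reg:cond},
\[
\alpha^{1-d}\sum_{x\in\Z^d}g\bigl((\Lambda_\alpha-x)\cap Q\bigr)\to\int_{\p\Lambda}\hat g(\bn)\,dS .
\]
\end{lem}

\begin{proof}
For $y,y'\in Q$ define the measures
\[
\mu_\alpha^{y,y'}=\alpha^{1-d}\sum_x\bigl(\mathbf 1_{\Lambda_\alpha}(x+y)-\mathbf 1_{\Lambda_\alpha}(x+y')\bigr)\delta_{x/\alpha}.
\]
Summation by parts, \eqref{weak:eq} and the Gauss--Green formula show that they converge, as distributions, to $\mu=(y'-y)\cdot\bn\,dS$. Any weak limit of $|\mu_\alpha^{y,y'}|$ dominates $|\mu|$, and by \eqref{strict:eq} its mass is no greater. Hence $|\mu_\alpha^{y,y'}|\to|\mu|$ weakly, and so the negative parts of $\mu_\alpha^{y,y'}$ converge to $((y'-y)\cdot\bn)_-\,dS$.

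Enumerate $Q$ as $y_1,\dots,y_m$ in any order, and let $P_j=\{y_1,\dots,y_j\}$. For every $P\subset Q$,
\[
\Bigl|g(P)-\sum_{j<m}g(P_j)\bigl(\mathbf 1_P(y_j)-\mathbf 1_P(y_{j+1})\bigr)\Bigr|\le C_g\sum_{j<m}\bigl(\mathbf 1_P(y_j)-\mathbf 1_P(y_{j+1})\bigr)_- .
\]
Indeed, the left-hand side vanishes if $P$ is empty or is one of the $P_j$, and otherwise the sum on the right is at least $1$. Thus the measures $\alpha^{1-d}\sum_xg((\Lambda_\alpha-x)\cap Q)\delta_{x/\alpha}$ are bounded. Each of their weak limits has a density $\psi$ with respect to $dS$, and almost everywhere
\[
\Bigl|\psi-\sum_{j<m}g(P_j)(y_{j+1}-y_j)\cdot\bn\Bigr|\le C_g\sum_{j<m}\bigl((y_{j+1}-y_j)\cdot\bn\bigr)_- .
\]
This holds for each of the finitely many enumerations. At a given point choose one for which $y_j\cdot\bn$ is non-decreasing. Then the right-hand side vanishes, and the sum on the left equals $\hat g(\bn)$. Hence $\psi=\hat g(\bn)$.

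The same formula shows that $\hat g$ is linear on each of finitely many closed cones covering $\R^d$, so it is continuous.
\end{proof}

\subsection{Completion of the proof}

\underline{Step 1. The coefficient.}
Apply Lemma \ref{geom:lem} with $Q=Q_R$ and $g(P)=R^{-d}\Esq(P:Q_R\setminus P)$. Then $\hat g=\CA_R$, which is even because $\Esq$ is symmetric. By translation invariance,
\begin{equation}\label{ERlim:eq}
\alpha^{1-d}\sE_R(\Lambda_\alpha)\to\int_{\p\Lambda}\CA_R(\bn)\,dS .
\end{equation}
By \eqref{strict:eq} we have $\limsup\alpha^{1-d}|\p\Lambda_\alpha|\lesssim\Per\Lambda$. So Theorem \ref{loc:thm} gives
\begin{equation}\label{approx:eq}
\limsup_{\alpha\to\infty}\Bigl|\alpha^{1-d}\sE(\Lambda_\alpha)-\int_{\p\Lambda}\CA_R\,dS\Bigr|\lesssim R^{-\gamma}\Per\Lambda .
\end{equation}
In particular, $|\int_{\p\Lambda}(\CA_{R'}-\CA_R)\,dS|\lesssim R^{-\gamma}\Per\Lambda$ for $R'\ge R$ and every convex body $\Lambda$.

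Take for $\Lambda$ a right cylinder over a unit ball in the hyperplane orthogonal to $\bn$, and let its height tend to zero. Since the $\CA_R$ are even, we obtain $|\CA_{R'}(\bn)-\CA_R(\bn)|\lesssim R^{-\gamma}$. In the same way \eqref{double:eq} and \eqref{ERlim:eq} give $\CA_R\le\CA_{2R}$. Thus $\CA_R$ converges uniformly to a continuous even function $\CA$, and $0\le\CA-\CA_R\lesssim R^{-\gamma}$. Letting $R\to\infty$ in \eqref{approx:eq}, we get \eqref{main:eq}.

It also follows that $\CA(\bn)=0$ if and only if $\CA_R(\bn)=0$ for all $R$. The integrand in \eqref{AR:eq} is a left-continuous step function, so this means that it vanishes identically. By \cite{BCY}, this is the separability stated in the theorem.

\underline{Step 2. Convergence in the mean.}
Let $\Lambda_\alpha=(\alpha\Lambda+u)\cap\Z^d$. It suffices to show that every sequence $\alpha\to\infty$ has a subsequence along which \eqref{main:eq} holds in $L^1(du)$.

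For $\psi\in L^1(\R^d)$ the sums $\alpha^{-d}\sum_x\psi((x-u)/\alpha)$ converge to $\int\psi$ in $L^1(du)$: this is clear for continuous $\psi$ of compact support, and extends by density. Apply this to $\psi=\phi\mathbf 1_\Lambda$, with $\phi$ in a countable dense set. Along a subsequence, \eqref{weak:eq} then holds for almost every $u$.

For such $u$ and $v\in\Z^d$, the distributional convergence in the proof of Lemma \ref{geom:lem} gives
\[
\liminf\alpha^{1-d}|\Lambda_\alpha\triangle(\Lambda_\alpha+v)|\ge\int_{\p\Lambda}|v\cdot\bn|\,dS .
\]
On the other hand, the mean over $u$ of the quantity on the left equals $\alpha\operatorname{vol}(\Lambda\triangle(\Lambda+v/\alpha))$, which does not exceed the right-hand side. Hence this quantity converges to the right-hand side in $L^1(du)$.

Along a further subsequence, Condition \ref{reg:cond}, and with it \eqref{main:eq}, therefore holds for almost every $u$. By \eqref{area:eq} and the $L^1$-convergence just proved for the coordinate vectors $v$, the functions $\alpha^{1-d}\sE(\Lambda_\alpha)$ are uniformly integrable. This completes the proof.\qed

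\section{Proof of Theorem \ref{mi:thm}}

\subsection{Sufficiency of (b)}
Fix $\ell\in\mathbb N$, $\e\in(0,1/2)$ and $R\ge(\ell+1)/\e$. For a finite set $\Om$ we keep the notation $U^\pm$ of Sect.~5, and put $H[U]=I(U^+:U^-)$ and $M=N_\ell(\p\Om)$. Then
\[
\sH(\Om)-H[M]=\bigl(S(\Om|M^-)-S(\Om|\Om^c)\bigr)+I(\Om\setminus M:M^-|M^+).
\]
Since $N_\ell(\Om)\setminus\Om\subset M^-$ and $N_\ell(\Om\setminus M)\subset\Om$, Proposition \ref{markov:prop} gives
\[
0\le\sH(\Om)-H[M]\le J_\ell(\Om)+J_\ell(\Om\setminus M)\lesssim\ell^de^{-c\sqrt\ell}|\p\Om| .
\]

Consider the $R^d$ grids of cubes $Q$ of side $R$. For each grid let $U=\bigcup_Q(M\cap Q^\e)$. Then $|H[M]-H[U]|\lesssim|M\setminus U|$, and the average of $|M\setminus U|$ over the grids is $O(\e\ell^d|\p\Om|)$. For any sets $X_Q\subset Q^\e$, finitely many of them non-empty, the chain rule gives
\[
0\le\sum_QS(X_Q)-S\Bigl(\bigcup_QX_Q\Bigr)\le I(Q_R^\e:Q_R^c)\,\#\{Q:X_Q\ne\varnothing\}.
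\]
Apply this to the three entropies in $H[U]$, and average over the grids. Denoting by $n(\Om)$ the number of all cubes of side $R$ which meet both $\Om$ and $\Om^c$, we get
\[
\Bigl|\sH(\Om)-\frac1{R^d}\sum_QH[M\cap Q^\e]\Bigr|\lesssim\ell^d(e^{-c\sqrt\ell}+\e)|\p\Om|+\frac{n(\Om)}{R^d}\,I(Q_R^\e:Q_R^c),
\]
where the sum is now over all cubes of side $R$.

The set $M\cap Q^\e$ is determined by $\Om\cap Q$, and it is empty if $Q\subset\Om$ or $Q\subset\Om^c$. Thus Lemma \ref{geom:lem} applies to the normalized sum, with an even function $\hat g$ depending on $\ell,\e,R$. It also applies to $n(\Om)$, and gives $\lim\alpha^{1-d}n(\Lambda_\alpha)\lesssim R\Per\Lambda$. Therefore
\begin{multline*}
\limsup_{\alpha\to\infty}\Bigl|\alpha^{1-d}\sH(\Lambda_\alpha)-\int_{\p\Lambda}\hat g\,dS\Bigr|\\
\lesssim\Bigl(\ell^d(e^{-c\sqrt\ell}+\e)+R^{1-d}I(Q_R^\e:Q_R^c)\Bigr)\Per\Lambda .
\end{multline*}
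By (b), the bracket can be made arbitrarily small by choosing first $\ell$, then $\e$, then $R$. The argument following \eqref{approx:eq} shows that the corresponding functions $\hat g$ converge uniformly to a function $\CA_{\sH}$, and that (a) holds.

\subsection{Necessity of (b)}
Let $A=Q_R^\e$, $C=N_R(Q_R)\setminus Q_R$ and $B=(A\cup C)^c$. With $\alpha=R$, the sets $A$, $C$ and $A\cup C$ satisfy Condition \ref{reg:cond} for a cube, for a cubical shell separated from it, and for their union. The surface integral is additive, so (a) implies that
\[
I(A:C)+I(A:C|B)=\sH(A)+\sH(C)-\sH(A\cup C)=o(R^{d-1}).
\]
The first equality here follows from $\sH(X)=S(X)-S(X|X^c)$ and the chain rule. Both terms on the left are non-negative, so $I(A:C)=o(R^{d-1})$. Finally,
\[
I(A:Q_R^c)-I(A:C)=I\bigl(A:N_R(Q_R)^c\,\big|\,C\bigr)\le J_R(Q_R),
\]
which tends to zero by Proposition \ref{markov:prop}. This proves (b).\qed

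\begin{thebibliography}{99}

\bibitem{AF} R.~Alicki and M.~Fannes, \emph{Continuity of quantum conditional information}. J. Phys. A \textbf{37}: L55--L57, 2004.

\bibitem{AS} H.~Araki and G.~L. Sewell, \emph{KMS conditions and local thermodynamical stability of quantum lattice systems}. Comm. Math. Phys. \textbf{52}: 103--109, 1977.

\bibitem{BLMT} A.~Bakshi, A.~Liu, A.~Moitra, and E.~Tang, \emph{High-temperature Gibbs states are unentangled and efficiently preparable}. arXiv:2403.16850, 2024.

\bibitem{BCY} F.~Brand\~ao, M.~Christandl, and J.~Yard, \emph{Faithful squashed entanglement}. Comm. Math. Phys. \textbf{306}: 805--830, 2011.

\bibitem{BH} F.~Brand\~ao and A.~W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}. Comm. Math. Phys. \textbf{353}: 469--506, 2017.

\bibitem{BR} O.~Bratteli and D.~W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}. Second edition, Springer, 1997.

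\bibitem{CV} E.~A. Carlen and A.~Vershynina, \emph{Recovery map stability for the data processing inequality}. J. Phys. A \textbf{53}: 035204, 2020.

\bibitem{CR} C.-F. Chen and C.~Rouz\'e, \emph{Quantum Gibbs states are locally Markovian}. arXiv:2504.02208, 2025.

\bibitem{CW} M.~Christandl and A.~Winter, \emph{``Squashed entanglement'': an additive entanglement measure}. J. Math. Phys. \textbf{45}: 829--840, 2004.

\bibitem{CW2} M.~Christandl and A.~Winter, \emph{Uncertainty, monogamy, and locking of quantum correlations}. IEEE Trans. Inform. Theory \textbf{51}: 3159--3165, 2005.

\bibitem{FR} O.~Fawzi and R.~Renner, \emph{Quantum conditional mutual information and approximate Markov chains}. Comm. Math. Phys. \textbf{340}: 575--611, 2015.

\bibitem{FO} H.~F\"ollmer and M.~Ort, \emph{Large deviations and surface entropy for Markov fields}. Ast\'erisque \textbf{157--158}: 173--190, 1988.

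\bibitem{HJL} O.~H\"aggstr\"om, J.~Jonasson, and R.~Lyons, \emph{Coupling and Bernoullicity in random-cluster and Potts models}. Bernoulli \textbf{8}: 275--294, 2002.

\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M. Wilde, and A.~Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}. Ann. Henri Poincar\'e \textbf{19}: 2955--2978, 2018.

\bibitem{KR} M.~Kiderlen and J.~Rataj, \emph{On infinitesimal increase of volumes of morphological transforms}. Mathematika \textbf{53}: 103--127, 2006.

\bibitem{Kuwahara} T.~Kuwahara, \emph{Clustering of conditional mutual information and quantum Markov structure at arbitrary temperatures}. Phys. Rev. X \textbf{15}: 041010, 2025.

\bibitem{KS} T.~Kuwahara and K.~Saito, \emph{Exponential clustering of bipartite quantum entanglement at arbitrary temperatures}. Phys. Rev. X \textbf{12}: 021022, 2022.

\bibitem{LSS} H.~Leschke, A.~V. Sobolev, and W.~Spitzer, \emph{Large-scale behaviour of local and entanglement entropy of the free Fermi gas at any temperature}. J. Phys. A \textbf{49}: 30LT04, 2016.

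\bibitem{LW} K.~Li and A.~Winter, \emph{Squashed entanglement, $k$-extendibility, quantum Markov chains, and recovery maps}. Found. Phys. \textbf{48}: 910--924, 2018.

\bibitem{LG} T.-C. Lu and T.~Grover, \emph{Structure of quantum entanglement at a finite temperature critical point}. Phys. Rev. Research \textbf{2}: 043345, 2020.

\bibitem{Petz} D.~Petz, \emph{Monotonicity of quantum relative entropy revisited}. Rev. Math. Phys. \textbf{15}: 79--91, 2003.

\bibitem{Sobolev} A.~V. Sobolev, \emph{On the Szeg\H o formulas for truncated Wiener--Hopf operators}. arXiv preprint, January 2018.

\bibitem{Widom} H.~Widom, \emph{Asymptotic Expansions for Pseudodifferential Operators on Bounded Domains}. Lecture Notes in Mathematics, vol.~1152, Springer, 1985.

\bibitem{WVHC} M.~M. Wolf, F.~Verstraete, M.~B. Hastings, and J.~I. Cirac, \emph{Area laws in quantum systems: mutual information and correlations}. Phys. Rev. Lett. \textbf{100}: 070502, 2008.

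\bibitem{Yang} T.~H. Yang, \emph{Improved estimate of local Markovianity for quantum Gibbs states}. arXiv:2609.38007, 2026.

\bibitem{Global} \emph{Quantum thermal states are globally Markov at any temperature}. arXiv:2612.29166, 2026.

\bibitem{Memory} \emph{The energy-barrier scale limits passive quantum memory for every local Hamiltonian: one bath measurement bounds private information per site in dimensions $D\ge2$}. arXiv:2612.34269, 2026.

\end{thebibliography}

\end{document}
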